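# Noetherian approximation of algebraic stacks by stable subrings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Rydh's noetherian approximation theorem, with all its assertions about properties of morphisms, for arbitrary quasi-compact and quasi-separated algebraic stacks. The main step takes place inside the coordinate ring of one affine chart. It combines a flat base change computation with noetherian induction.

## 1. Introduction

Algebraic stacks are as in [SP], with no separation condition on the diagonal. We write *qcqs* for quasi-compact and quasi-separated, and $\mathcal O(Y)$ for $\Gamma(Y,\mathcal O_Y)$. Finitely presented morphisms are qcqs by definition. All inverse systems are filtered and have affine transition maps.

**Theorem 1.** *Every qcqs algebraic stack admits an affine morphism to an algebraic stack of finite presentation over $\mathbb Z$.*

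Following [R15], consider these properties of morphisms.

- **(PA)** Affine; quasi-affine; representable; separated; locally separated (the diagonal is an immersion); having separated, locally separated, unramified, quasi-finite, affine or quasi-affine diagonal; having finite, abelian or tame inertia. Tame means that the stabilizers are finite and linearly reductive.
- **(PC)** Closed immersion; immersion; monomorphism of finite type; unramified; quasi-finite; finite; proper with finite diagonal.
- **(PI)** Integral.

**Theorem 2.** *Let $f\colon X\to S$ be a morphism of qcqs algebraic stacks. Then $X=\varprojlim X_\lambda$ for an inverse system of finitely presented $S$-stacks such that, for every $\lambda$, the morphism $X\to X_\lambda$ is affine and:*

1. *if $f$ is of finite type, then $X\to X_\lambda$ is a closed immersion;*
2. *$X_\lambda\to S$ has every property in (PA), (PC) and (PI) that $f$ has;*
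3. *$X_\lambda\to\operatorname{Spec}\mathbb Z$ has every property in (PA) that $X\to\operatorname{Spec}\mathbb Z$ has, and $X_\lambda$ is a scheme if $X$ is.*

*If $f$ is of finite type (resp. integral), the transition maps can be taken to be closed immersions (resp. finite).*

Theorem 2 contains the main theorem of [R15], Theorem D. There $S$ is pseudo-noetherian, hence qcqs by definition, and $f$ is of approximation type. The latter means that $X$ has a finitely presented representable étale cover whose map to $S$ is a composite of affine and finitely presented morphisms. So $X$ is qcqs as well.

### Previous results

Neither statement is new. Theorem 1 is due to Thomason and Trobaugh for schemes [TT, App. C], and to Conrad–Lieblich–Olsson [CLO] and Rydh [R15] for algebraic spaces. These proofs glue approximations along open subsets or étale neighbourhoods.

Rydh [R15] proved both theorems under the approximation type hypothesis. His proof uses the étale dévissage and the pushouts of stacks constructed in [R11]. It runs the dévissage twice, first for quasi-coherent sheaves and then for stacks. Finite covers are treated by Weil restriction and Hilbert stacks, or by symmetric products. Hall and Rydh [HR] extended the method to non-representable covers.

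The general case is due to Rydh [R23], who factors a smooth chart as $U\to\pi_0(U/X)\to X$. The first map is handled by Raynaud–Gruson purity, through [R16], and the second by [R15]. Thus all the proofs for stacks that I know of rely on étale dévissage.

### What is new

The contribution is the proof of Theorem 1 in §3. Given a chart $\operatorname{Spec}A\to X$, we find arbitrarily large finitely generated subrings of $A$ to which the whole groupoid descends. This takes two short lemmas.

The argument uses no dévissage, pushouts, Weil restriction or purity. It does not assume approximation of sheaves, or Theorem 1 for schemes or algebraic spaces. It is the same for all qcqs stacks.

Sections 4–6 deduce Theorem 2. Sections 4 and 5 are condensed versions of arguments in [EGA I, §6.9], [TT, App. C] and [R15, §§4, 6], and are proved here so that no result of [R11], [R15], [R16] or [R23] is used. In §6 we arrange the absolute properties before the relative ones. This removes the need for [R15, Thm. C] for systems that are not finitely presented.

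## 2. Standard facts

Besides the basic theory of stacks, we use the following. Section 3 needs only (F1) and the case of (F2) for algebraic spaces.

**(F1)** Let $T=\varprojlim T_\lambda$ be a limit of affine schemes. The category of finitely presented algebraic spaces over $T$ is the colimit of the corresponding categories over the $T_\lambda$. A morphism that becomes smooth, flat or finite over $T$ is so over some $T_\lambda$. See [EGA IV, 8.8.2, 8.10.5, 11.2.6, 17.7.8], [LMB, 4.18] and [SP, Tags 07SK, 084V].

**(F2)** Let $Y=\varprojlim Y_\lambda$ be a limit of qcqs stacks over a stack $S$, and let $Z\to S$ be locally of finite presentation. Then
$$\varinjlim \operatorname{Hom}_S(Y_\lambda,Z)\to\operatorname{Hom}_S(Y,Z)$$
is an equivalence. When the $Y_\lambda$ are algebraic spaces, see [LMB, 4.15, 4.18] and [SP, Tags 0CMX, 0CMY]. The general case follows by pulling back an affine chart of one $Y_\lambda$. Indeed, a morphism to $Z$ is a descent datum, which involves only the chart and its double and triple fibre products.

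**(F3)** A quasi-compact open subset of a limit of qcqs algebraic spaces is the preimage of a quasi-compact open subset at some stage. If $T=\varprojlim T_\lambda$ is a limit of affine schemes, a constructible subset of $T_\lambda$ that contains the image of $T$ contains the image of some $T_\mu$. See [EGA IV, 8.2.11, 8.3.4] and [SP, Limits of Algebraic Spaces].

**(F4)** A quasi-coherent sheaf on a noetherian stack is the union of its coherent subsheaves [LMB, 15.4], [SP, Tag 0GRF].

**(F5)** (Chow's lemma.) A separated stack of finite type over a noetherian ring admits a proper surjection from a quasi-projective scheme [O, Thm. 1.1].

## 3. Proof of Theorem 1

### 3.1. Setup

Let $X$ be qcqs. Choose a smooth surjection $U=\operatorname{Spec}A\to X$ and put $R=U\times_XU$. This is a qcqs algebraic space. It is a groupoid over $U$, with smooth source and target $s,t$, identity $e$, inverse $i$, and composition
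$$c\colon R\times_{t,U,s}R\to R,\qquad sc=s\,\mathrm{pr}_1,\quad tc=t\,\mathrm{pr}_2 .$$

By (F1), $s$ is the base change of a smooth finitely presented morphism $s_0\colon R_0\to U_0=\operatorname{Spec}A_0$, where $A_0\subseteq A$ is a finitely generated subring. For any ring $C$ with $A_0\subseteq C\subseteq A$, put
$$U_C=\operatorname{Spec}C,\qquad R_C=U_C\times_{U_0}R_0,$$
and let $s_C\colon R_C\to U_C$ be the projection. Thus $R_A=R$.

For an $A_0$-module $M$, put
$$F(M)=\Gamma(R_0,s_0^*\widetilde M).$$
Since $s_0$ is flat and qcqs, $F$ is left exact and commutes with filtered colimits. In particular, it preserves inclusions and finite intersections of submodules. Flat base change gives
$$F(\mathcal O(Y))=\mathcal O(Y\times_{U_0}R_0),\tag{1}$$
naturally in the qcqs algebraic space $Y$ over $U_0$. So $F(C)=\mathcal O(R_C)$ is a subring of $F(A)=\mathcal O(R)$.

Choose a finitely generated ring $A_1$ with $A_0\subseteq A_1\subseteq A$ and $t^*A_0\subseteq F(A_1)$. For $C\supseteq A_1$, the homomorphism $t^*\colon A_0\to\mathcal O(R_C)$ defines $\tau\colon R_C\to U_0$. Put
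$$P_C=R_C\times_{\tau,U_0,s_0}R_0 .$$
Then $P_A=R\times_{t,U,s}R$. Viewed over $U_C$ through $s_C\,\mathrm{pr}_1$, the space $P_C$ is the base change of $P_{A_1}$.

Both $e$ and $c$ are morphisms of finitely presented $U$-spaces. By (F1), after enlarging $A_1$, they descend to $U_{A_1}$. By (F2) we may also assume that $R\xrightarrow{i}R\to R_0$ descends to a $U_0$-morphism $(R_{A_1},\tau)\to(R_0,s_0)$. So for every subring $C\supseteq A_1$ we have morphisms
$$e_C\colon U_C\to R_C,\qquad c_C\colon P_C\to R_C,\qquad \iota_C\colon R_C\to R_0,$$
compatible as $C$ varies, with $s_0\iota_C=\tau$.

It remains to descend the target map. Call a subring $C\subseteq A$ **stable** if
$$A_1\subseteq C\quad\text{and}\quad t^*C\subseteq F(C).$$
For example, $A$ is stable.

### 3.2. Stable subrings

For a subring $C\supseteq A_1$, define the subring
$$C^\flat=\{a\in A: t^*a\in F(C)\}.$$

**Lemma 3.** *We have $A_0\subseteq C^\flat\subseteq C$ and $t^*C^\flat\subseteq F(C^\flat)$. In particular, $C^\flat$ is stable if it contains $A_1$.*

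*Proof.* The first inclusion holds by the choice of $A_1$. If $a\in C^\flat$, then $a=e^*t^*a\in e_C^*\mathcal O(R_C)\subseteq C$.

By definition, $C^\flat$ is the preimage of $\mathcal O(R_C)$ under $t^*\colon A\to\mathcal O(R)$. This map is $A_0$-linear if $A_0$ acts on $\mathcal O(R)$ and $\mathcal O(R_C)$ through $\tau$. Apply the left exact functor $F$. By (1), it turns $t^*$ into $\mathrm{pr}_2^*\colon\mathcal O(R)\to\mathcal O(P_A)$, and the submodule $\mathcal O(R_C)$ into $\mathcal O(P_C)$. Hence
$$F(C^\flat)=\{h\in\mathcal O(R):\mathrm{pr}_2^*h\in\mathcal O(P_C)\}.$$
For $a\in C^\flat$ we have
$$\mathrm{pr}_2^*t^*a=c^*t^*a\in c_C^*\mathcal O(R_C)\subseteq\mathcal O(P_C).$$
Therefore $t^*a\in F(C^\flat)$. ∎

This construction is modelled on the classical proof that comodules over a flat coalgebra over a noetherian ring are unions of finitely generated subcomodules [Se, §1], [LMB, 15.4]. For modules, that proof ends at this point. For rings a further step is needed, because a subring of a finitely generated ring need not be finitely generated.

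**Lemma 4.** *Every finite subset of $A$ lies in a finitely generated stable subring.*

*Proof.* Enlarge $A_1$ to contain the given subset. It then suffices to find one finitely generated stable subring.

Call an open set $V\subseteq U_0$ *good* if there is a stable subring $D$ such that $U_D\to U_0$ is of finite type over $V$. The empty set is good, with $D=A$. Since $U_0$ is noetherian, there is a maximal good $V$. Fix a corresponding $D$. We must show that $V=U_0$.

Suppose not, and let $\mathfrak p$ be the generic point of an irreducible component of $U_0\setminus V$. As $V$ is quasi-compact, there is a subring
$$A_1\subseteq B=\mathbb Z[b_1,\dots,b_n]\subseteq D$$
that agrees with $D$ over $V$.

Call an $A_0$-module $N$ with $B\subseteq N\subseteq D$ *admissible* if $N/B$ is finitely generated and $t^*b_j\in F(N)$ for all $j$. Admissible modules exist, because $t^*b_j\in F(D)$ and $F$ commutes with filtered colimits. Since $N/B$ is supported on $U_0\setminus V$, the module $(N/B)_{\mathfrak p}$ has finite length. Choose an admissible $N$ for which this length is minimal.

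Let $C\subseteq D$ be the subring generated by $N$. It is finitely generated. Since $t^*b_j\in F(C)$, Lemma 3 gives
$$B\subseteq C^\flat\subseteq C\subseteq D,$$
and shows that $C^\flat$ is stable. In particular $t^*b_j\in F(C^\flat)$, so
$$t^*b_j\in F(N)\cap F(C^\flat)=F(N\cap C^\flat).$$
As $A_0$ is noetherian, $N\cap C^\flat$ is therefore admissible. Minimality forces $N_{\mathfrak p}\subseteq (C^\flat)_{\mathfrak p}$, and hence $C_{\mathfrak p}=(C^\flat)_{\mathfrak p}$.

Since $C$ is finitely generated, it follows that $C[1/g]=C^\flat[1/g]$ for some $g\in A_0\setminus\mathfrak p$. Also, $C^\flat$ agrees with $B$ over $V$. So the stable ring $C^\flat$ shows that $V\cup\operatorname{Spec}A_0[1/g]$ is good. This contradicts the maximality of $V$. ∎

Minimal submodules also play a central role in [R16, §6] and [R23, §4], where purity is used to prove that they exist. Here minimality is needed at only one prime, where finite length provides it.

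### 3.3. Descending the groupoid

The rest is formal; compare the descent of approximations in [R23, §3]. By Lemma 4, the finitely generated stable subrings $B$ form a directed set with union $A$.

For such a $B$, the map $t^*\colon B\to\mathcal O(R_B)$ defines a morphism $t_B\colon R_B\to U_B$ lifting $\tau$. Then $P_B=R_B\times_{t_B,U_B,s_B}R_B$. Put
$$i_B=(t_B,\iota_B)\colon R_B\to U_B\times_{U_0}R_0=R_B.$$
The maps $s_B,t_B,e_B,c_B,i_B$ are compatible as $B$ varies, and their limits are $s,t,e,c,i$. We claim that they form a groupoid for large $B$.

The axioms that prescribe the source and target of $e_B$, $c_B$ and $i_B$ are equalities of maps to the affine scheme $U_B$. They can be checked on functions. They hold because, by flatness, the rings of functions on $U_B,R_B,P_B$ inject into those on $U,R,P_A$.

The associativity, identity and inverse laws are finitely many equalities of maps to $R_B=U_B\times_{U_0}R_0$. The sources of these maps are spaces of composable tuples of arrows. The components in $U_B$ agree by the previous paragraph. The components in $R_0$ agree in the limit, and hence for large $B$ by (F2). This proves the claim.

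For such a $B$, both $s_B$ and $t_B=s_Bi_B$ are smooth and finitely presented. So $X_B=[U_B/R_B]$ is an algebraic stack of finite presentation over $\mathbb Z$, and we have a morphism $X=[U/R]\to X_B$.

The induced map $U\to X\times_{X_B}U_B$ is an isomorphism, because its pullback along the cover $U\to X$ is the isomorphism $R\to U\times_{U_B}R_B$. Since $U\to U_B$ is affine, so is $X\to X_B$. This proves Theorem 1. ∎

## 4. Affine morphisms as limits

**Lemma 5.** *Let $X\to Y$ be an affine morphism of qcqs stacks. Then $X=\varprojlim X_\lambda$ with $X_\lambda$ affine and finitely presented over $Y$. If $X\to Y$ is of finite type, the transition maps can be taken to be closed immersions. If it is integral, the $X_\lambda$ can be taken finite over $Y$.*

*Proof.* By Theorem 1 there is an affine morphism $h\colon Y\to Y_0$ with $Y_0$ noetherian. For quasi-coherent $\mathcal M$ on $Y$, the map $h^*h_*\mathcal M\to\mathcal M$ is surjective. By (F4), $\mathcal M$ is therefore a quotient of a direct sum of finitely presented modules.

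Write $X=\operatorname{Spec}_Y\mathcal A$ and choose such a surjection $\bigoplus_{j\in I}\mathcal P_j\to\mathcal A$. For finite $J\subseteq I$, put $\mathcal S_J=\operatorname{Sym}(\bigoplus_{j\in J}\mathcal P_j)$. By the first paragraph, the kernel of $\mathcal S_J\to\mathcal A$ is a directed union of quasi-coherent ideals $\mathcal K$ of finite type.

Set $(J,\mathcal K)\le(J',\mathcal K')$ if $J\subseteq J'$ and $\mathcal K$ maps into $\mathcal K'$. This order is directed, and $\mathcal A=\varinjlim\mathcal S_J/\mathcal K$.

If $\mathcal A$ is of finite type, some $\mathcal S_J\to\mathcal A$ is surjective. We then fix $J$ and vary only $\mathcal K$.

Suppose $\mathcal A$ is integral, and let $J$ be given. On an affine chart of $Y$, the finitely many generators of $\mathcal S_J$ satisfy monic equations in $\mathcal A$, and hence modulo some $\mathcal K$. So the pairs with $\mathcal S_J/\mathcal K$ finite are cofinal. ∎

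## 5. Properties at a finite stage

A *system* is an inverse system of finitely presented morphisms $f_\lambda\colon Y_\lambda\to T_\lambda$ of qcqs stacks, where both $(Y_\lambda)$ and $(T_\lambda)$ have affine transition maps. We denote its limit by $f\colon Y\to T$. The comparison maps
$$Y_\mu\to Y_\lambda\times_{T_\lambda}T_\mu\qquad(\mu\ge\lambda)\tag{2}$$
are affine. We call the system *closed* if they are closed immersions.

For any system, the diagonals $\Delta_{f_\lambda}$ form a closed system of representable morphisms with limit $\Delta_f$. Indeed, their comparison maps are the diagonals of the maps (2). By base change, the inertia groups $I_{f_\lambda}\to Y_\lambda$ form a closed system of group spaces with limit $I_f\to Y$.

**Proposition 6.** *Let $(f_\lambda)$ be a system with limit $f$.*

- (a) *If $f$ has a property in (PA), then so does $f_\lambda$ for all large $\lambda$.*
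- (b) *If the system is closed, the same holds for (PC).*
- (c) *If every $T_\lambda$ is $\operatorname{Spec}\mathbb Z$ and $Y$ is a scheme, then $Y_\lambda$ is a scheme for all large $\lambda$.*

We first treat conditions on fibres. For finite group schemes over a field $k$, linear reductivity is insensitive to field extension and passes to closed subgroups [AOV, §2]. It is equivalent to the existence of a translation-invariant linear form $\varepsilon\colon\mathcal O(G)\to k$ with $\varepsilon(1)=1$ [Sw, Ch. XIV].

**Lemma 7.** *Consider a closed system with affine $T_\lambda$, and let $Q$ be one of the following conditions:*

- *"of dimension at most $d$", if the $Y_\lambda$ are affine schemes;*
- *"commutative" or "finite and linearly reductive", for a system of group spaces.*

*If all fibres of $f$ satisfy $Q$, then so do all fibres of $f_\lambda$ for large $\lambda$.*

*Proof.* Each condition is insensitive to field extension and passes to closed subschemes, respectively closed subgroups.

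Let $x\in T$, with images $x_\lambda\in T_\lambda$. The spaces $Y_\lambda\times_{T_\lambda}\operatorname{Spec}\kappa(x)$ form a decreasing family of closed subspaces of a noetherian space. They are therefore eventually equal to $Y_x$. So $Q$ holds at some $x_\lambda$.

Now $\operatorname{Spec}\kappa(x_\lambda)$ is the limit of the affine finitely presented subschemes $E\subseteq T_\lambda$ containing $x_\lambda$. In each case, $Q$ is witnessed by data that extend over some $E$ by (F1):

- a finite morphism to $\mathbb A^d$, given by Noether normalization;
- the identity $gh=hg$;
- finiteness and flatness of the group, together with the form $\varepsilon$. This form and its defining identities involve only maps of finite locally free modules.

So $Q$ holds at every point of a constructible set $E$ containing $x_\lambda$.

The constructible topology on $T$ is compact, so the preimages of finitely many such sets $E$ cover $T$. By (F3), their preimages cover $T_\mu$ for large $\mu$. Since the system is closed, all fibres of $f_\mu$ satisfy $Q$. ∎

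*Proof of Proposition 6.* The properties in (PA) and (PC) are stable under base change. Those in (PC) are preserved by precomposition with a closed immersion. Those in (PA) are preserved by precomposition with an affine morphism, since such a morphism has closed diagonal and embeds inertia groups as closed subgroups.

By (2), it therefore suffices to find one index at which the property holds. The properties are smooth-local on the target, so for each system considered we may take the $T_\lambda$ affine. Whenever we treat a property in (PC), the system is assumed closed.

**Step 1: affine and quasi-affine.** Suppose $Y$ is affine (resp. quasi-affine), and fix $\lambda$. Write $\mathcal O(Y)$ as a filtered colimit of finitely presented $\mathcal O(T_\lambda)$-algebras. Using (F3) for the open set $Y\subseteq\operatorname{Spec}\mathcal O(Y)$, we see that $Y$ is a limit of affine (resp. quasi-affine) schemes finitely presented over $T_\lambda$.

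By (F2), $Y\to Y_\lambda$ factors through one of these schemes, say $Y'$. By (F2) over the base $Y_\lambda$, some transition map then factors as
$$Y_\mu\xrightarrow{u}Y'\xrightarrow{v}Y_\lambda .$$
Since $vu$ is representable, so is $u$. Hence $Y_\mu$ is an algebraic space.

We may thus repeat the argument with $Y_\lambda$ an algebraic space. Now $v$ is separated, because $Y'$ is. Since $vu$ is affine, $u$ is affine. So $Y_\mu$ is affine (resp. quasi-affine).

**Step 2: closed immersion, finite, immersion.** In the first two cases, Step 1 lets us assume that the $Y_\lambda$ are affine. Choose generators $y_1,\dots,y_n$ of $\mathcal O(Y_\lambda)$ as an $\mathcal O(T_\lambda)$-algebra. Their images generate $\mathcal O(Y_\mu)$ over $\mathcal O(T_\mu)$ for all $\mu\ge\lambda$. In the limit, each $y_j$ comes from $\mathcal O(T)$, respectively satisfies a monic equation over $\mathcal O(T)$. These finitely many relations hold at some stage $\mu$.

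If $f$ is an immersion, it is a closed immersion into a quasi-compact open $W\subseteq T$. By (F3) and (F2), $W$ comes from compatible opens $W_\lambda\subseteq T_\lambda$ through which the $f_\lambda$ eventually factor. Apply the closed immersion case to $Y_\lambda\to W_\lambda$.

**Step 3: three further facts about closed systems.**

*If $f$ is a monomorphism and the $f_\lambda$ are representable, then some $f_\mu$ is a monomorphism.* The two maps $Y\times_TY\rightrightarrows Y_\lambda$ agree. By (F2), so do the two maps $Y_\mu\times_{T_\mu}Y_\mu\rightrightarrows Y_\lambda$ for some $\mu$. As (2) is a monomorphism, the two projections to $Y_\mu$ agree.

*If $f$ is unramified and the $Y_\lambda$ are Deligne–Mumford, then some $f_\mu$ is unramified.* Pulling back an affine étale chart of one $Y_\lambda$, we may assume that all $Y_\lambda$ are affine. With $y_j$ as in Step 2, the $dy_j$ vanish in $\Omega_{Y/T}=\varinjlim\Omega_{Y_\mu/T_\mu}$. So they vanish at some stage.

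*If the fibres of $f$ have dimension at most $0$, then so do those of some $f_\mu$.* Choose an affine smooth chart $V\to Y_\lambda$. After multiplying its open and closed pieces by affine spaces, we may assume that it has constant relative dimension $d$. Apply Lemma 7 to the system $V\times_{Y_\lambda}Y_\mu\to T_\mu$.

In particular, (b) holds for the properties monomorphism, unramified and quasi-finite when the $f_\lambda$ are representable.

**Step 4: diagonals.** For an arbitrary system, apply Steps 1–3 to the closed system of its diagonals. This proves that if $\Delta_f$ is affine, quasi-affine, finite, a closed immersion, an immersion, a monomorphism, unramified or quasi-finite, then so is $\Delta_{f_\lambda}$ for large $\lambda$.

This includes the properties "representable", "locally separated" and "representable and separated" of $f$. Applying the last two to the system of diagonals gives "locally separated diagonal" and "separated diagonal".

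We can now drop the extra hypotheses in Step 3. If $f$ is a monomorphism, the $f_\lambda$ are eventually representable. If $f$ is unramified, they eventually have unramified diagonal, so the $Y_\lambda$ are Deligne–Mumford. Finally, a quasi-separated morphism of finite type is quasi-finite exactly when its diagonal is quasi-finite and its fibres have dimension at most $0$.

**Step 5: inertia.** Consider the closed system of inertia groups. Step 2 handles finite inertia. Lemma 7 handles tame inertia and abelian stabilizers. If "abelian inertia" is read as commutativity of the whole group space, apply the first argument of Step 3 to the two maps $(g,h)\mapsto gh$ and $(g,h)\mapsto hg$.

**Step 6: separated and proper.** Let $(f_\lambda)$ be a closed system with $f$ proper. We show that some $f_\mu$ is proper, assuming first that the $f_\lambda$ are representable.

By Step 4, some $f_\lambda$ is separated. By (F1), it descends to a finitely generated subring of $\mathcal O(T_\lambda)$. The base changes of this model to larger finitely generated subrings form a system with limit $f_\lambda$. By Step 4 again, we may take the model to be separated.

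Now (F5) and base change give a proper finitely presented surjection $Z_\lambda\to Y_\lambda$ and a finitely presented immersion $Z_\lambda\to\mathbb P^n_{T_\lambda}$. Put $Z_\mu=Z_\lambda\times_{Y_\lambda}Y_\mu$. The maps $Z_\mu\to\mathbb P^n_{T_\mu}$ form a closed system. Its limit is an immersion whose source is proper over $T$, hence a closed immersion.

By Step 2, some $Z_\mu$ is closed in $\mathbb P^n_{T_\mu}$. Since $Z_\mu\to Y_\mu$ is surjective, $f_\mu$ is universally closed, and hence proper.

Applying this result to diagonals proves (a) for the property "separated". The argument above then works without representability. One uses this case of (a) in place of Step 4, and descends $Y_\lambda$ by applying (F1) to a presenting groupoid. Together with Step 4, this handles "proper with finite diagonal". Parts (a) and (b) are proved.

**Step 7: schemes.** In the situation of (c), the $Y_\lambda$ are eventually algebraic spaces by (a). By (F3), the members of a finite affine open cover of $Y$ come from quasi-compact opens of some $Y_\lambda$. For large $\mu$, their preimages in $Y_\mu$ are affine by Step 1, and they cover $Y_\mu$ by (F2). ∎

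## 6. Proof of Theorem 2

By Theorem 1, choose an affine morphism $S\to S_0$ with $S_0$ finitely presented over $\mathbb Z$. By Theorem 1 and Lemma 5, write $X=\varprojlim Y_j$ with each $Y_j$ finitely presented over $\mathbb Z$.

By (F2) and Proposition 6, there is a term $Y=Y_j$ such that:

- the composite $X\to S\to S_0$ factors through $Y$;
- $Y\to\operatorname{Spec}\mathbb Z$ has every property in (PA) that $X\to\operatorname{Spec}\mathbb Z$ has;
- $Y$ is a scheme if $X$ is.

Put $X'=Y\times_{S_0}S$. It is finitely presented over $S$ and affine over $Y$. Since $X$ is also affine over $Y$, the morphism $X\to X'$ is affine. Every stack affine over $X'$ is affine over $Y$, and so satisfies assertion 3 of the theorem.

**Case 1: $f$ is of finite type, or $f$ is not integral.** Apply Lemma 5 to $X\to X'$. This gives $X=\varprojlim X_\lambda$ with $X_\lambda$ affine over $X'$ and finitely presented over $S$. So assertion 3 holds.

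If $f$ is of finite type, so is $X\to X'$, and we take the transition maps to be closed immersions. This gives assertion 1.

Each property in (PC) forces $f$ to be of finite type. So Proposition 6 gives assertion 2 for (PA) and (PC), after we restrict to large $\lambda$. If $f$ is integral and of finite type, then it is finite, so the $X_\lambda\to S$ are finite and (PI) holds too. The transition maps are then closed immersions, hence finite.

**Case 2: $f$ is integral and not of finite type.** Apply Lemma 5 to $f$. This gives $X=\varprojlim X_\lambda$ with $X_\lambda$ finite and finitely presented over $S$. The transition maps are finite.

Assertion 1 is vacuous. Assertion 2 holds because finite morphisms have all the properties in (PA) and (PI), while $f$ has none in (PC).

By (F2), $X\to X'$ factors through compatible $S$-morphisms $X_\lambda\to X'$ for large $\lambda$. They form a system whose limit is affine, so they are eventually affine by Proposition 6. Restricting to such $\lambda$ gives assertion 3. ∎
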